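\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\US}{\mathbf{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title[Concurrent central cross-cuts]{Concurrent central cross-cuts make bodies central or ellipsoidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the false center theorem without convexity: \textit{If a body $K\subset\R^n$, $n\ge3$, meets every hyperplane through an interior point $p$ in a centrally symmetric set, then $K$ is symmetric about $p$, or is a union of concentric homothetic ellipsoids.} We assume no smoothness and nothing about the topology of $K$. We ask only that $\partial K$ meet each 2-plane through $p$ in zero area, as it does for every star body. We also classify the compact sets that span $\R^n$ and have only centrally symmetric hyperplane sections, answering questions of Solomon.
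\end{abstract}

\maketitle

\section{Introduction}

Call a set in $\R^n$ \textit{central} if some point reflection $x\mapsto 2c-x$ preserves it, and call its intersections with hyperplanes its \textit{cross-cuts}. We count the empty set as central, and assume $n\ge3$ throughout.

\textit{How many central cross-cuts does it take to pin down the shape of a set?}

For convex bodies the answers are classical. If all cross-cuts are central, the body is an ellipsoid, by work of Brunn \cite{brunn} and Olovjanischnikoff \cite{olov}. Far fewer cross-cuts suffice. Rogers \cite{rogers} showed that a convex body is central when its plane sections through one interior point $p$ are, and he conjectured that it is an ellipsoid unless $p$ is its center. Aitchison, Petty and Rogers \cite{apr} proved this \textit{false center theorem}, and Larman \cite{larman} extended it to arbitrary points $p$. Burton and Mani \cite{bm} generalized it to homothetic sections. See \cite[Chapter 7]{gardner} for the background, and \cite{mm} for a short recent proof.

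\textit{Is convexity needed?}

Solomon \cite{cpo} and Gur \cite{gur} dispensed with convexity of the ambient hypersurface, but kept it for the cross-cuts. In \cite{fig8}, Solomon gave a first result for non-convex cross-cuts, those shaped like a figure-8. He also asked what can be said of an arbitrary set with central cross-cuts, and whether it must be central. The theorems in these three papers assume smoothness, and use an open set of hyperplanes. The proofs of the false center theorem need neither, but rely on convexity throughout.

Here we do without convexity and smoothness at once, using only the cross-cuts through one point. Our main result, Theorem \ref{thm:main}, says:

\textit{A tame body whose cross-cuts through an interior point $p$ are central is either symmetric about $p$, or a union of concentric homothetic ellipsoids.}

Tameness (Definition \ref{def:tame}) is the zero-area condition of the abstract. It allows any topology, and holds for all star bodies about $p$. In particular, \textit{a star body with a false center is a solid ellipsoid}.

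We deduce this from Theorem \ref{thm:translates}, on two bodies whose sections through the origin are translates of each other. For convex bodies, that theorem follows from \cite{rogers,bm}. For star bodies with congruent sections, there are results in higher dimensions under extra conditions on diameters and symmetries \cite{acr}. Unlike the convex theory, ours does not treat points $p$ outside the interior, or homothetic sections.

Section \ref{sec:reg} shows that the translation vector depends differentiably on the cutting plane, however rough the bodies may be. Section \ref{sec:roll} then rolls the cutting plane around closed loops without changing the affine shape of the section. The holonomy of this motion is a symmetry of the section. In Section \ref{sec:main} we see that the holonomy must sometimes be an irrational rotation, and this produces the ellipsoids.

Section \ref{sec:sets} returns to Solomon's questions. A compact set with central cross-cuts is always central, and if it spans $\R^n$, it is a union of concentric homothetic ellipsoids. A closed unbounded set with central cross-cuts need not be central.

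\section{Shifts and regularity}\label{sec:reg}

\begin{definition}[Bodies, tameness]\label{def:tame}
A \textit{body} is a compact set that equals the closure of its interior. A compact set $K\subset\R^n$ is \textit{tame at $p$} if $p$ is an interior point, and every 2-plane through $p$ meets $\partial K$ in a set of zero area.
\end{definition}

A \textit{star body} about $p$, meaning one with a positive continuous radial function, is tame at $p$. A body bounded by real-analytic hypersurfaces is tame at every interior point.

\begin{definition}[Layered ellipsoid]
A \textit{layered ellipsoid} is a compact union of level sets of a quadratic polynomial whose quadratic part is positive definite.
\end{definition}

Every affine subspace meets a layered ellipsoid in a central set. A star body that is a layered ellipsoid is a solid ellipsoid.

\begin{obs}\label{obs:cont}
If $K$ is tame at $0$, $k\ge2$, and $\psi$ is continuous, then $\int_{K\cap S}\psi$ depends continuously on the $k$-dimensional subspace $S$.
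\end{obs}

\begin{proof}
Averaging over the 2-dimensional subspaces of $S$ in polar coordinates shows that $\partial K\cap S$ is null in $S$. If rotations $O_j$ tend to the identity, then $1_K\circ O_j\to1_K$ off $\partial K$. Now use dominated convergence.
\end{proof}

\begin{lem}\label{lem:descent}
Suppose $K,L\subset\R^n$ are tame at $0$, and $2\le k<n$. If $K\cap S$ is a translate of $L\cap S$ for every $k$-dimensional subspace $S$, the same holds for every 2-dimensional subspace.
\end{lem}

\begin{proof}
It suffices to pass from $k\ge3$ to $k-1$. The translation vector $v(S)\in S$ is a difference of centroids, so it is continuous in $S$. Given a subspace $S'$ of dimension $k-1$, let $e$ run over a great circle perpendicular to $S'$. The odd function $e\cdot v(S'+\R e)$ vanishes somewhere. There the translation vector lies in $S'$, and so carries $L\cap S'$ onto $K\cap S'$.
\end{proof}

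This lemma will reduce our problem to the following situation in $\R^3$.

\begin{definition}[Translation pair]
Compact sets $K,L\subset\R^3$, both tame at $0$, form a \textit{translation pair} if for every $u\in\US^2$ there is a vector $v(u)\in u^\perp$ with
\[
K\cap u^\perp=(L\cap u^\perp)+v(u).
\]
The \textit{shift} $v$ is unique, even and continuous. We write $\Omega:=\{u: v(u)\ne0\}$, and call $\R v(u)$ the \textit{axis} of $u\in\Omega$.
\end{definition}

We fix such a pair for the rest of this section and the next.

\begin{obs}\label{obs:axis}
Let $u\in\Omega$ have axis $\ell$. If $u_1\perp\ell$ and $v(u_1)\in\ell$, then $v(u_1)=v(u)$. In particular, the whole great circle $\ell^\perp\cap\US^2$ lies in $\Omega$.
\end{obs}

\begin{proof}
Both vectors translate the non-empty compact set $L\cap\ell$ onto $K\cap\ell$.
\end{proof}

We want to differentiate $v$. We shall show that it solves an elliptic system, and then freeze coefficients in the manner of Campanato. Write $\|f\|_r$ for the root-mean-square of $f$ over a disc of radius $r$ in $\R^2$. For $m=1,2$, let $E_m(f,r)$ be the minimum of $\|f-P\|_r$ over polynomials $P$ of degree less than $m$.

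\begin{lem}\label{lem:freeze}
Let $\cL=\sum A^{ij}\partial_i\partial_j$, where the $A^{ij}$ are constant rectangular matrices with $|A^{ij}|\le M$ and $|\sum A^{ij}\zeta_i\zeta_jb|\ge|\zeta|^2|b|/M$ for all real vectors $\zeta,b$. Suppose $f,R^{ij}\in L^2$, and $\cL f=\sum\partial_i\partial_jR^{ij}$ as distributions on a disc of radius $r$. Then on concentric discs, for $0<\delta\le1/2$,
\[
E_m(f,\delta r)\le C\delta^mE_m(f,r)+C\delta^{-1}\|R\|_r,\qquad C=C(M).
\]
\end{lem}

\begin{proof}
Extend $R$ by zero. A bounded Fourier multiplier gives a solution of $\cL^*\cL f_1=\cL^*\sum\partial_i\partial_jR^{ij}$ with $\|f_1\|_r\le C\|R\|_r$. On the disc, $f_2:=f-f_1$ solves the elliptic system $\cL^*\cL f_2=0$, and so does $f_2-P$ for any affine $P$. Interior derivative estimates and Taylor's formula give $E_m(f_2,\delta r)\le C\delta^mE_m(f_2,r)$. Finally, $\|f_1\|_{\delta r}\le\delta^{-1}\|f_1\|_r$.
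\end{proof}

We combine this with Campanato's criterion \cite{campanato}: \textit{if $0<\alpha<1$ and $E_m(f,r)\le Cr^{m-1+\alpha}$ on all small discs near a point, then $f\in C^{m-1,\alpha}$ near that point.}

\begin{prop}\label{prop:C1}
The shift $v$ is $C^1$ on $\Omega$.
\end{prop}

\begin{proof}
Fix $u_0\in\Omega$. Take coordinates $(x,z)\in\R^2\times\R$ with $u_0^\perp=\{z=0\}$, and write nearby planes as $z=\xi\cdot x$. In this proof $v(\xi)\in\R^2$ denotes the horizontal part of the shift; the vertical part is $\xi\cdot v(\xi)$. Put $v_0:=v(0)\ne0$ and
\[
f_K(\xi,x):=1_K(x,\xi\cdot x),\qquad \langle\psi\rangle(\xi):=\int\psi(x)f_K(\xi,x)\,dx.
\]
Define $f_L$ likewise, so that $f_L(\xi,x)=f_K(\xi,x+v(\xi))$. For smooth $\psi$, the function $\langle\psi\rangle$ is continuous by Observation \ref{obs:cont}. Let $\nabla$ and $\partial$ be the gradients in $x$ and $\xi$. Write $x\wedge y=x_1y_2-x_2y_1$ and $\partial^\perp=(\partial_2,-\partial_1)$, so that $x\wedge\partial=x\cdot\partial^\perp$.

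\textit{The equations.} Since $f_K$ and $f_L$ depend on $\xi$ only through $\xi\cdot x$, the operator $x\wedge\partial$ annihilates both, in the sense of distributions. For a \textit{constant} vector $w$, set
\[
\sigma(\xi,x):=f_L(\xi,x-w)-f_K(\xi,x).
\]
Then $((x-w)\wedge\partial)\sigma=(w\wedge\partial)f_K$. Using also the identity $(x\wedge w)\partial_i=w_i(x\wedge\partial)-x_i(w\wedge\partial)$, we get
\begin{align}
(x\wedge\partial)((x-w)\wedge\partial)\sigma&=0,\label{eq:second}\\
(x\wedge w)\,\partial_if_K&=-x_i\,((x-w)\wedge\partial)\sigma.\label{eq:first}
\end{align}
For a test function $\psi(x)$, a change of variables gives
\begin{equation}\label{eq:taylor}
\begin{split}
\int\psi\sigma\,dx&=\int\big(\psi(x+w-v)-\psi(x)\big)f_K\,dx\\
&=-\langle\nabla\psi\rangle\cdot(v-w)+O(|v-w|^2).
\end{split}
\end{equation}
Multiply \eqref{eq:second} by a test function $\varphi(x)$ and integrate in $x$. With $A^{ij}(\xi,w):=\langle\nabla(\varphi\,x_i(x_j-w_j))\rangle(\xi)$, we obtain
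\begin{equation}\label{eq:system}
\sum\partial_i^\perp\partial_j^\perp\Big(A^{ij}(\xi,w)\cdot(v-w)+O(|v-w|^2)\Big)=0.
\end{equation}

\textit{Ellipticity.} At $(\xi,w)=(0,v_0)$, the symbol of \eqref{eq:system} at frequency $\zeta$, applied to $b\in\R^2$, is
\begin{equation}\label{eq:symbol}
\int f_K(0,x)\;b\cdot\nabla\big(\varphi\,(x\wedge\zeta)\,((x-v_0)\wedge\zeta)\big)\,dx.
\end{equation}
We claim that for any unit vectors $b,\zeta$, this is non-zero for some $\varphi$ supported off the axis $\R v_0$. Otherwise $b\cdot\nabla f_K(0,\cdot)=0$ off the three lines $\R v_0$, $\R\zeta$ and $v_0+\R\zeta$. The first two lines divide the plane into open convex sectors. One of these misses the third line and has $b$ or $-b$ in its closure. As $f_K(0,\cdot)$ has compact support, it must vanish almost everywhere in that sector. But $0$ is interior to $K$, and the claim follows.

By compactness, finitely many $\varphi$ serve for all $b$ and $\zeta$. We fix these, and regard each $A^{ij}$ as a matrix with one row for each $\varphi$. For $(\xi_1,w)$ near $(0,v_0)$, the operators $\cL=\sum A^{ij}(\xi_1,w)\partial_i^\perp\partial_j^\perp$ then satisfy the hypothesis of Lemma \ref{lem:freeze} uniformly. Also, $|x\wedge w|$ is bounded below on the union $\Sigma$ of the supports of the $\varphi$'s.

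\textit{The estimates.} Consider a small disc near $0$, with center $\xi_1$ and radius $r$, and let $w$ be the mean of $v$ over it. By \eqref{eq:system}, $\cL v=\sum\partial_i\partial_jR^{ij}$, where
\begin{equation}\label{eq:R}
|R|\le C\big(|A(\xi,w)-A(\xi_1,w)|+|v-w|\big)\,|v-w|.
\end{equation}
We use Lemma \ref{lem:freeze} three times.

First, continuity gives $\|R\|_r\le\varepsilon E_1(v,r)$, with $\varepsilon$ as small as we like if we stay near $0$. Choosing $\delta$ and then $\varepsilon$ small, we get $E_1(v,\delta r)\le\delta^{3/4}E_1(v,r)$. By iteration, $v\in C^{0,3/4}$ near $0$.

Second, let $\psi$ be smooth and supported in $\Sigma$, and test \eqref{eq:first} against $\psi/(x\wedge w)$. By \eqref{eq:taylor}, $\partial_i\langle\psi\rangle=\sum_j\partial_j^\perp G^{ij}$ with $|G|\le C|v-w|\le Cr^{3/4}$. Take the divergence, and apply the lemma to the Laplacian:
\[
E_1(\langle\psi\rangle,\delta r)\le C\delta E_1(\langle\psi\rangle,r)+C\delta^{-1}r^{3/4}.
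\]
Iterating with a fixed small $\delta$ gives $\langle\psi\rangle\in C^{0,3/4}$. The entries of $A$ are affine in $w$, with coefficients of this form. So $A(\cdot,w)\in C^{0,3/4}$, uniformly in $w$.

Third, \eqref{eq:R} now gives $|R|\le Cr^{3/2}$, and hence
\[
E_2(v,\delta r)\le C\delta^2E_2(v,r)+C\delta^{-1}r^{3/2}.
\]
Iterating once more, $E_2(v,r)\le Cr^{3/2}$. So $v\in C^{1,1/2}$ near $0$.
\end{proof}

\section{Rolling and holonomy}\label{sec:roll}

For $u\in\Omega$ and $y\in\R^3$, put $N_uy:=dv_u(y\times u)$. Consider the compact set
\[
\cK:=\{(u,x): u\in\US^2,\ x\in K\cap u^\perp\}
\]
and two continuous vector fields on $\Omega\times\R^3$:
\[
Y_1:=(x\times u,\ 0),\qquad Y_2:=\big((x-v)\times u,\ N(x-v)\big).
\]

\begin{lem}\label{lem:tangent}
For any constants $c_1,c_2$, each $(u,x)\in\cK$ with $u\in\Omega$ lies on an integral curve of $c_1Y_1+c_2Y_2$ that stays in $\cK$ for a short time in both directions.
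\end{lem}

\begin{proof}
Rotating $u$ about $x$, with $x$ fixed, gives a curve in $\cK$ with initial velocity $Y_1$. Alternatively, let $u_\tau$ rotate about the point $x-v(u)$ of $L$. That point stays in $L\cap u_\tau^\perp$, so the curve $(u_\tau,\,x-v(u)+v(u_\tau))$ lies in $\cK$. Its initial velocity is $Y_2$. Hence if $z=(u,x)$ is a point of $\cK$ nearest to some $z_1\in\R^6$, then $z_1-z$ is perpendicular to both $Y_1(z)$ and $Y_2(z)$.

Now recall Nagumo's invariance theorem, in its proximal form \cite[Chapter 4, \S2]{clsw}. \textit{Suppose $\cK\subset\R^m$ is compact, $Y$ is a bounded continuous vector field, and $Y(z)\cdot(z_1-z)\le0$ whenever $z$ is a point of $\cK$ nearest to $z_1$. Then some forward integral curve from each point of $\cK$ stays in $\cK$.} Apply this to $\pm(c_1Y_1+c_2Y_2)$, cut off outside a neighborhood of the given point and extended continuously to $\R^6$.
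\end{proof}

\begin{rem}
The second family of curves adapts a device from the local axis lemma of \cite{fig8}, where a fixed point is reflected through a moving center. Linear vector fields tangent to a body along its sections, like those we obtain next, also play a key role in the work of Ivanov, Mamaev and Nordskova on Banach's isometric subspace problem \cite{imn}.
\end{rem}

\begin{definition}[Leaves]
A \textit{leaf} is a maximal integral curve of the non-vanishing $C^1$ vector field $v(u)\times u$ on $\Omega$. For $u\in\Omega$ we set
\[
D_u:=(K\cap u^\perp)-\tfrac12v(u),\qquad T(u):=\max\{t: t\,v(u)\in K\}.
\]
We orient $u^\perp$ by $u$.
\end{definition}

Since $0$ is interior to $L$, we have $T>1$. If $K$ contains the ball of radius $r_0$ about $0$, then also
\begin{equation}\label{eq:T}
T(u)\,|v(u)|\ge r_0.
\end{equation}

\begin{prop}[Rolling]\label{prop:roll}
Let $u(\tau)$ be a leaf.
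\begin{itemize}
\item[a)] There is a $C^1$ family of orientation-preserving linear maps $\Phi_\tau\colon u(0)^\perp\to u(\tau)^\perp$, with $\Phi_0$ the identity and $\Phi_\tau D_{u(0)}=D_{u(\tau)}$. The curve $\eta:=\Phi^{-1}v$ satisfies $\eta'=2\,\Phi^{-1}v'$.
\item[b)] $T$ is constant along the leaf.
\end{itemize}
\end{prop}

\begin{proof}
On an integral curve of $Y_1-Y_2$ we have $u'=v\times u$, and so $v'=Nv$. Also $x'=-N(x-v)$, so that $y:=x-v/2$ obeys the linear equation $y'=-Ny$. These integral curves are therefore unique. Since $\cK$ is closed, Lemma \ref{lem:tangent} shows that one which meets $\cK$ stays in $\cK$. So the solution of $\Phi'=-N\Phi$, $\Phi_0=I$, carries $D_{u(0)}$ onto $D_{u(\tau)}$. These sets span their planes, and orientation is preserved by continuity. Finally, $\eta'=\Phi^{-1}(Nv+v')=2\,\Phi^{-1}v'$.

For (b), fix $t>1$, and take $c_1=(1-t)/t$ and $c_2=t/(t-1)$. On any integral curve of $c_1Y_1+c_2Y_2$,
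\[
(x-tv)'=N\big(c_2(x-v)-tc_1x-tc_2(x-v)\big)=-N(x-tv).
\]
If $x=tv$ initially, this relation thus persists, and then
\[
u'=(c_1t+c_2(t-1))\,v\times u=v\times u.
\]
By Lemma \ref{lem:tangent}, the set of points on the leaf where $tv\in K$ is open. It is also closed. This holds for every $t>1$, and (b) follows.
\end{proof}

The leaves have a first integral. Define the odd function
\[
V(u):=\frac12\int_{\R^3}\operatorname{sgn}(u\cdot x)\,(1_K-1_L)\,dx.
\]
Rotating $u^\perp$ about a line and using cylindrical coordinates, we find that $V$ is $C^1$ on $\US^2$, with
\begin{equation}\label{eq:V}
\operatorname{grad}V(u)=\int_{u^\perp}x\,(1_K-1_L)=\operatorname{area}(K\cap u^\perp)\,v(u).
\end{equation}
So the leaves are the components of the level sets of $V$ in $\Omega$.

From now on assume $K\ne L$, so that $\Omega\ne\emptyset$. Put a critical point of $V$ at the north pole; then $v$ vanishes at both poles. Use coordinates $(\phi,h)$ on the rest of $\US^2$, given by
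\[
u=\frac{(e(\phi),-h)}{\sqrt{1+h^2}},\qquad e(\phi):=(\cos\phi,\sin\phi).
\]

\begin{lem}\label{lem:leaves}
After reversing the third coordinate if necessary, $\Omega$ is the union of leaves $\Lambda_s=\{h=h_s(\phi)\}$, $-s_1<s<s_1$, with $V=s$ on $\Lambda_s$. Moreover:
\begin{itemize}
\item[a)] $h_s$ is $2\pi$-periodic and $C^2$, and increases strictly with $s$. The functions $h_s$, $h_s'$ and $\rho_s:=h_s+h_s''$ are continuous in $(s,\phi)$.
\item[b)] On $\Lambda_s$, the axis is spanned by $(a,1)$, where $a=h_se+h_s'e'$. Hence $a'=\rho_se'$.
\item[c)] $\rho_0(\phi+\pi)=-\rho_0(\phi)$, while $\int_0^{2\pi}\rho_s\,d\phi>0$ for $s>0$.
\item[d)] The value $T(s)$ of $T$ on $\Lambda_s$ tends to infinity as $s\to s_1$.
\end{itemize}
\end{lem}

\begin{proof}
By Observation \ref{obs:axis}, each $u\in\Omega$ lies on a great circle contained in $\Omega$, the one perpendicular to its axis. Any two great circles meet, so $\Omega$ is connected. These circles miss the poles, so no axis is horizontal. Each axis is thus spanned by a vector $(a,1)$, with $a$ a $C^1$ function of $u$. By \eqref{eq:V}, $\partial V/\partial h$ never vanishes on $\Omega$, and we may take it to be positive.

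Along a leaf, $v$ is perpendicular to $u$ and to $u'$. This says that $a\cdot e=h$ and $a\cdot e'=dh/d\phi$. The leaves therefore solve an equation $dh/d\phi=g(\phi,h)$ with $g\in C^1$.

By \eqref{eq:T} and Proposition \ref{prop:roll}(b), $|v|$ is bounded below on each leaf. A leaf is thus a compact component of a regular level set of $V$. It is a simple closed curve transverse to the meridians, and so the graph of a $2\pi$-periodic function. As $\Omega$ is connected, it meets the meridian $\phi=0$ in a single open interval. On this interval $V$ is strictly monotone, so its values label the leaves. They form an interval symmetric about $0$, since $\Omega=-\Omega$ and $V$ is odd. This gives (a) and (b).

The antipodal map is $(\phi,h)\mapsto(\phi+\pi,-h)$, so $h_s(\phi+\pi)=-h_{-s}(\phi)$. This gives the first claim in (c). For $s>0$ it gives $h_s(\phi)+h_s(\phi+\pi)>0$, whence $\int\rho_s=\int h_s>0$. Finally, $v$ vanishes at the ends of our interval on the meridian, so (d) follows from \eqref{eq:T}.
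\end{proof}

Geometrically, the planes of a leaf roll around the cone over the curve $(a(\phi),1)$, and $\rho_s$ is the signed radius of curvature of that curve. A priori it may change sign, giving the cone cusps. At least one leaf behaves better.

\begin{lem}\label{lem:convex}
There is an $s^*>0$ with $\rho_{s^*}\ge0$.
\end{lem}

\begin{proof}
Choose a value $T_0$ that $T(s)$ takes at some $s>0$, and let $s^*:=\sup\{s: T(s)=T_0\}$. By Lemma \ref{lem:leaves}(d), $0<s^*<s_1$.

Fix $\phi_0$. Let $\Gamma_s\subset\Omega$ be the great circle perpendicular to the axis of the point $\phi=\phi_0$ on $\Lambda_s$, and let $M(s)$ be the maximum of $V$ on $\Gamma_s$. Then $M$ is continuous. At a point where the maximum is attained, \eqref{eq:V} makes the shift perpendicular to the plane of $\Gamma_s$. By Observation \ref{obs:axis}, it equals the shift at our point of $\Lambda_s$. Since $T$ depends only on the shift, $T(M(s))=T(s)$.

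Thus $M(s)\le s^*$ whenever $T(s)=T_0$, and by continuity $M(s^*)\le s^*$. So $\Gamma_{s^*}$, the graph of $a(\phi_0)\cdot e(\phi)$, never rises above $\Lambda_{s^*}$. The function $h_{s^*}(\phi)-a(\phi_0)\cdot e(\phi)$ therefore has a minimum at its zero $\phi_0$. Its second derivative there is $\rho_{s^*}(\phi_0)$.
\end{proof}

Give $u^\perp$ the inner product for which the average of $y\otimes y$ over $D_u$ is the identity. Write $|\cdot|_u$ and $\wedge_u$ for its norm and oriented area form. These vary continuously with $u$, by Observation \ref{obs:cont}, and they make the maps $\Phi_\tau$ isometries. Define
\[
\mu(u):=\frac{2\,(a,1)\wedge_u(e',0)}{|(a,1)|_u^2},\qquad
\omega(s):=\int_{\Lambda_s}\mu\,\rho_s\,d\phi.
\]
The vectors $(a,1)$ and $(e',0)$ form a basis of $u^\perp$, so $\mu$ has a fixed sign on $\Omega$.

\begin{prop}[Holonomy]\label{prop:hol}
For $u\in\Lambda_s$, rotation of $(u^\perp,|\cdot|_u)$ through the angle $\omega(s)$ preserves $D_u$. The function $\omega$ is continuous, $\omega(0)=0$, and $\omega(s^*)\ne0$.
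\end{prop}

\begin{proof}
Parametrize the leaf by $\phi$, starting at $u$. By Proposition \ref{prop:roll}(a) and Lemma \ref{lem:leaves}(b), the polar angle of $\eta$ has derivative
\[
\frac{2\,v\wedge v'}{|v|^2}=\mu\,\rho_s,
\]
the left side being computed in the moving plane. So $\eta$ turns through $\omega(s)$ in one circuit. At the end of the circuit, $\Phi$ is a rotation of $u^\perp$ that preserves $D_u$. It sends the final value of $\eta$ to $v(u)$, which is the initial value of $\eta$. Its angle is therefore $-\omega(s)$.

Continuity is clear from the formula. The antipodal map reverses both $e'$ and the orientation of $u^\perp$, so $\mu$ is even. Lemma \ref{lem:leaves}(c) then gives $\omega(0)=0$. Finally, $\rho_{s^*}$ is non-negative and has positive integral, so $\omega(s^*)\ne0$.
\end{proof}

\section{Main Result}\label{sec:main}

We can now state our theorems precisely.

\begin{thm}[Main Result]\label{thm:main}
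Let $K\subset\R^n$ be a body, tame at $p$, and let $2\le k<n$. If every $k$-plane through $p$ meets $K$ in a central set, then $K$ is symmetric about $p$, or $K$ is a layered ellipsoid.
\end{thm}

\begin{thm}\label{thm:translates}
Let $K,L\subset\R^n$ be bodies, tame at $0$, and let $2\le k<n$. If $K\cap S$ is a translate of $L\cap S$ for every $k$-dimensional subspace $S$, then either $K=L$, or $K$ is a layered ellipsoid and $L=-K$.
\end{thm}

The converses are clear. We do need $K$ to be a body. For instance, take a ball and an interior point $p$ other than the center, and prolong the diameter through $p$ equally at both ends. The resulting set is tame at $p$, and has central cross-cuts through $p$. It satisfies neither conclusion of Theorem \ref{thm:main}.

The holonomy is decisive because it is continuous and non-constant, and so takes irrational multiples of $\pi$ as values. When $K=-L$ is an off-center ball, for example, each $h_s$ is a constant $h$, and $|\omega|=4\pi|h|/\sqrt{1+h^2}$.

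Let $K\ne L$ be a translation pair in $\R^3$, with the notation of \S\ref{sec:roll}. Call $\Lambda_s$ \textit{round} if $s>0$ and $\omega(s)/\pi$ is irrational. By Proposition \ref{prop:hol}, round leaves exist, and for $u$ on a round leaf, the closed set $D_u$ is invariant under all rotations of $(u^\perp,|\cdot|_u)$. Let $r_u$ be the radius of its outermost circle, and define, for $x\in u^\perp$,
\begin{equation}\label{eq:Fu}
F_u(x):=\frac{|x-v/2|_u^2-|v/2|_u^2}{r_u^2-|v/2|_u^2}.
\end{equation}
The denominator is positive, since $0$ is interior to $K$.

\begin{lem}\label{lem:quadric}
There are a quadratic form $q$ and a linear form $\beta$ on $\R^3$ such that $F:=q-\beta$ restricts to $F_u$ on $u^\perp$, for every $u$ on every round leaf.
\end{lem}

\begin{proof}
On a line $\ell\subset u^\perp$ through $0$, the quadratic polynomial $F_u$ vanishes at $0$, and equals $1$ at the two outermost points of $K\cap\ell$. This determines it. So any two of the $F_u$ agree where their planes meet.

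Choose a short arc of a round leaf on which $\rho_s>0$. It has non-vanishing geodesic curvature, so no great circle contains three of its points. Equivalently, no three of the corresponding planes share a line. Take three of them as the coordinate planes of a linear coordinate system. The three polynomials $F_u$ then patch to a quadratic polynomial $F$ on $\R^3$, with $F(0)=0$.

A quadratic polynomial on a plane is determined by its values on three distinct lines through $0$. Every other plane of the arc meets the coordinate planes in three distinct lines, so $F=F_u$ on all planes of the arc. Any plane of any round leaf meets these in infinitely many lines, so $F=F_u$ there too.
\end{proof}

\begin{lem}\label{lem:round}
If $\Lambda_s$ is round, then $\rho_s>0$.
\end{lem}

\begin{proof}
Let $u\in\Lambda_s$. By \eqref{eq:Fu}, $q$ is positive definite on $u^\perp$, and $\beta=q(v,\cdot)$ there, where $q(\cdot,\cdot)$ is the associated bilinear form. From $F(Tv)=1$ we get $q(v)=1/(T^2-T)$. This number, call it $\gamma$, is constant on the leaf. By the Cauchy--Schwarz inequality, the quadratic form $G:=\gamma q-\beta^2$ is non-negative on $u^\perp$, and vanishes there exactly on the axis.

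In particular $G(e'(\phi),0)>0$ for all $\phi$, so the polynomial $x\mapsto G(x,1)$ on $\R^2$ has positive definite quadratic part. Its zero set contains the curve $a(\phi)$, which is non-constant by Lemma \ref{lem:leaves}(b,c). That zero set is therefore an ellipse. As $G(\cdot,1)\ge0$ on the line $a(\phi)+\R e'(\phi)$, this line is tangent to the ellipse at $a(\phi)$. By continuity, $a(\phi)$ is the point of the ellipse with outer normal $\pm e(\phi)$, with a fixed sign. So $a'=\rho_se'$ never vanishes. Since $\int\rho_s>0$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:3d}
For a translation pair with $K\ne L$, the form $q$ is positive definite, and there is a line $\ell_0$ through $0$ with these properties:
\begin{itemize}
\item[a)] On every other line $\ell$ through $0$, $F=1$ at the two outermost points of $K\cap\ell$.
\item[b)] If $x\in K$, $F(x_1)=F(x)$, and $x,x_1\notin\ell_0$, then $x_1\in K$.
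\item[c)] If $x\notin\ell_0$, then $x\in K$ if and only if $-x\in L$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s_0:=\inf\{s>0:\omega(s)\ne0\}$. By Proposition \ref{prop:hol}, $\omega(s_0)=0$, and by the intermediate value theorem there are round leaves $\Lambda_s$ with $s$ arbitrarily close to $s_0$. Lemma \ref{lem:round} gives $\rho_{s_0}\ge0$ in the limit. Since $\mu$ has a fixed sign and $\omega(s_0)=0$, we conclude that $\rho_{s_0}\equiv0$. By Lemma \ref{lem:leaves}(b,c), this means that $s_0=0$, and that $\Lambda_0$ is the great circle perpendicular to a fixed line $\ell_0$.

For any other line $\ell$ through $0$, the great circle perpendicular to $\ell$ crosses $\Lambda_0$ transversally. It therefore meets $\Lambda_s$ for all small $s$. In other words, \textit{$\ell$ lies in a plane of every round leaf close enough to $\Lambda_0$}.

This gives (a) at once. It also gives (c), since on a round leaf $D_u=-D_u$, and so
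\[
L\cap u^\perp=D_u-v/2=-(D_u+v/2)=-(K\cap u^\perp).
\]
For (b), place $x$ and $x_1$ in planes of one round leaf. Along that leaf, the set of radii of the circles making up $D_u$ is constant, by Proposition \ref{prop:roll}(a). So are $r_u$ and $|v/2|_u=r_u/(2T-1)$. By \eqref{eq:Fu}, the value of $F$ then determines the radius $|x-v/2|_u$, and hence membership in $K$.

Finally, $q>0$ off $\ell_0$, and $\{F\le1\}\setminus\ell_0$ lies in the convex hull of $K$. If $q$ vanished on $\ell_0$, the open set $\{F<1\}$ would contain a ray of $\ell_0$, and so would be unbounded off $\ell_0$. Hence $q$ is positive definite.
\end{proof}

It remains to pass to $\R^n$, and to remove the exceptional line.

\begin{proof}[Proof of Theorem \ref{thm:translates}]
By Lemma \ref{lem:descent} we may take $k=2$. Suppose $K\ne L$, and choose a line $\ell$ through $0$ with $K\cap\ell\ne L\cap\ell$. In every 3-dimensional subspace $W\supset\ell$, the sets $K\cap W$ and $L\cap W$ form an unequal translation pair. Proposition \ref{prop:3d} supplies a polynomial $F_W$ and an exceptional line $\ell_W$.

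If two such spaces share a 2-plane, their polynomials agree on all but at most two lines through $0$ in that plane, by Proposition \ref{prop:3d}(a). They therefore agree on the whole plane. If two such spaces share only $\ell$, compare each with a third that meets both in 2-planes. Thus the $F_W$ define a single function $F$ on $\R^n$. Any two points lie in some $W$, so $F$ has degree at most two on every affine line. It is therefore a quadratic polynomial, and its quadratic part is positive definite.

Let $O$ be an affine map of $\R^n$ preserving $F$, and let $x$ be interior to $K$. Choose $W$ containing $x$ and $Ox$. Some affine automorphism of $W$ preserves $F_W$ and sends $x$ to $Ox$. Apply it to points of $K\cap W$ tending to $x$, chosen so that neither they nor their images lie on $\ell_W$. By Proposition \ref{prop:3d}(b), $Ox$ lies in the closed set $K$. Since $K$ is the closure of its interior, $OK\subset K$. The maps $O$ act transitively on each level set of $F$, so $K$ is a layered ellipsoid.

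In the same way, Proposition \ref{prop:3d}(c) shows that $x\mapsto-x$ sends the interior of $K$ into $L$, and the interior of $L$ into $K$. Hence $L=-K$.
\end{proof}

\begin{proof}[Proof of Main Result]
Put $p$ at the origin, and let $L:=-K$. If $K\cap S$ has center $c$, then $K\cap S=(L\cap S)+2c$. So Theorem \ref{thm:translates} applies: either $K=-K$, or $K$ is a layered ellipsoid.
\end{proof}

\section{Arbitrary sets}\label{sec:sets}

When \textit{all} cross-cuts are central, we can drop every hypothesis except compactness. Our tool is an elementary remark in the spirit of Rogers \cite{rogers}: the symmetry of a compact central set exchanges the sets where a linear function attains its maximum and its minimum.

\begin{thm}\label{thm:compact}
If all cross-cuts of a compact set $X\subset\R^n$ are central, then $X$ is central. If, in addition, $X$ lies in no hyperplane, it is a layered ellipsoid.
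\end{thm}

\begin{proof}
We may assume $X$ has more than one point. Let $a,b\in X$ realize its diameter. They are the unique maximum and minimum points of $x\cdot(a-b)$ on $X$, so every cross-cut through both has center $(a+b)/2$. These cross-cuts cover $X$, so $X$ is central. Put its center at $0$, and assume it lies in no hyperplane. We show by induction on $n$ that its convex hull $K$ is an ellipsoid.

Let $n=3$. We claim that no supporting plane $\Pi$ contains two points of $X$. If one does, let $\pi$ be the orthogonal projection along the line joining them, and let $y_0$ be their common image. The planar convex body $\pi K$ has an exposed point $y$ off the supporting line $\pi\Pi$, and $y\in\pi X$. Then $y_0$ and $y$ are the outermost points of $\pi X$ on the line through them. The symmetry of the cross-cut over this line exchanges the fibers of $X$ over $y_0$ and $y$. So $X$ has two distinct points $a_1,b_1$ over $y$.

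Let $\Pi_0:=\pi^{-1}(\R y)$, and take $x\in X\setminus\Pi_0$. The plane through $x$, $a_1$ and $-b_1$ meets each fiber of $\pi$ just once. A linear function exposing $y$ therefore has $a_1$ and $-b_1$ as its unique extreme points on this cross-cut. So the center of the cross-cut is $c:=(a_1-b_1)/2$, a non-zero point of $\Pi_0$. The bounded non-empty set $X\setminus\Pi_0$ is thus symmetric about both $c$ and $0$. This is impossible, and the claim follows.

Every face of $K$ is now a single point of $X$, so $\partial K\subset X$. The cross-cuts of $K$ are then the convex hulls of those of $X$, and are central. By Theorem \ref{thm:main}, applied at any interior point other than $0$, $K$ is an ellipsoid.

If $n>3$, the orthogonal projection of $X$ to any hyperplane through $0$ has central cross-cuts, because they are images of cross-cuts of $X$. By induction, the squared support function of $K$ is a positive definite quadratic form on each such hyperplane. It then satisfies the parallelogram law on $\R^n$, so $K$ is an ellipsoid.

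We may now take $K$ to be the unit ball. Its boundary points are extreme, and so lie in $X$. Suppose $x\in X$, $|x_1|=|x|$ and $x_1\ne\pm x$. Let $c:=(x+x_1)/2$. The hyperplane through $c$ perpendicular to $c$ contains $x$, and cuts the unit sphere in a sphere centered at $c$. So this cross-cut of $X$ has center $c$, and $x_1=2c-x\in X$. Hence $X$ is a union of spheres about $0$.
\end{proof}

Without compactness, even the first conclusion fails.

\begin{eg}
\textit{There is a closed discrete set $X\subset\R^3$ that is not central, although all its cross-cuts are.}

Start with the four vertices $X_0$ of a tetrahedron. We build finite sets $X_0\subset X_1\subset\cdots$, none containing three collinear points. At step $j$ we treat one previously untreated plane $H$ spanned by points of $X_{j-1}$, in an order that eventually reaches every such plane. To treat $H$, choose $c\in H$, and adjoin the points $2c-(X_{j-1}\cap H)$.

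By avoiding finitely many lines in $H$, we can choose $c$ so that no collinear triple appears, and no new point lies in a previously treated plane. By taking $c$ far away, we can also put the new points at distance more than $j+\operatorname{diam}X_0$ from $X_{j-1}$.

The union $X$ is closed and discrete. A plane either contains at most two of its points or is treated at some step, so every cross-cut is central. If $X$ were central, it would contain a reflected copy of $X_0$, different from $X_0$. By the distance condition, all four points of that copy would have been adjoined at a single step. But the points adjoined at any one step are coplanar.
\end{eg}

\end{document}
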